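# Triviality of unrenormalised stochastic reaction–diffusion equations for general potentials and in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Ryser and Weber proved that the solution of the two-dimensional Allen–Cahn equation with mollified white noise tends to zero as the mollifier is removed. They conjectured the same for every potential with $V''\to+\infty$. We prove this conjecture, with the centring that non-even potentials require, in every dimension $d\ge2$ and with no upper bound on the growth of $V$. For polynomial potentials we also find the exact order of the fluctuations, prove that they are Gaussian, and determine exactly which noise strengths give triviality.

## 1. Introduction

Let $d\ge2$, $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $N=1/\varepsilon\ge1$. Let $\Pi$ be the projection onto the Fourier modes $|k|\le N$, and let $W$ be the image under $\Pi$ of a cylindrical Wiener process on $L^2(\mathbb T^d)$. For $\sigma=\sigma(\varepsilon)>0$ consider
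$$du=(\Delta u-V'(u))\,dt+\sigma\,dW,\qquad u(0)=u_0\in C(\mathbb T^d).\tag{1}$$
Our standing assumption is
$$V\in C^2(\mathbb R),\qquad \lim_{|a|\to\infty}V''(a)=+\infty .$$
Fix $K\ge0$ with $V''\ge-K$. We suppress $\varepsilon$ from the notation, and unlabelled limits are as $\varepsilon\to0$. The stationary linear equation with mass $m$ has pointwise variance
$$G(m)=\frac{\sigma^2}{2(2\pi)^d}\sum_{|k|\le N}\frac1{m+|k|^2}.$$
Thus $G(1)\asymp\sigma^2\log(1+N)$ if $d=2$, and $G(1)\asymp\sigma^2N^{d-2}$ if $d\ge3$.

### Previous results

Hairer, Ryser and Weber [HRW] treated $d=2$, $V'(a)=a^3-a$ and bounded $\sigma$. They proved that $u\to0$ in probability in negative Besov spaces if $G(1)\to\infty$, confirming a prediction of [RNT]. If $G(1)$ has a finite limit, they obtained a deterministic equation with extra damping. Their proof uses the Da Prato–Debussche method and depends on the quartic growth of $V$. Their Remark 1.5 conjectures convergence to zero whenever $V''\to\infty$.

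The weak-noise regime for cubic nonlinearities was developed further by Hairer and Weber [HW] (large deviations, $d=2,3$) and by Blömker and Tölle [BT]. Triviality results for two-dimensional wave equations are in [OOR, ORSW]. Critical and supercritical equations with random initial data and no forcing are treated in [CD, PY]. Qualitative synchronisation by noise is known for order-preserving systems [FGS], and exponential contraction is known for renormalised $\Phi^4$ dynamics at small coupling; see [DG] and its references.

To my knowledge, [HRW] has remained the best triviality theorem for (1). I know of no proof of the conjecture, nor of triviality for the cubic equation (1) in any dimension $d\ge3$.

### New results

The basic estimate is non-asymptotic. Let $c_0=c_0(d)>0$ be the constant fixed in Section 3. Call $m\ge1$ **admissible** if
$$V''(a)+K\ge m\quad\text{whenever }|a|\ge c_0\sqrt{G(m)}.$$
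We have $G(m)\ge G(1)/m$. So if $G(1)\to\infty$, every fixed $m\ge1$ is eventually admissible.

**Theorem 1 (the noise generates a mass).** If $m$ is admissible, any two solutions of (1) with the same noise satisfy
$$\mathbb E\|u(t)-\tilde u(t)\|_{1}\le2e^{(K-m/11)t}\,\|u_0-\tilde u_0\|_{1}\qquad(t\ge0).$$

Here $\|\cdot\|_p$ is the norm of $L^p(\mathbb T^d)$. We write $[X]_p=(\mathbb E|X|^p)^{1/p}$ and $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$, with Besov spaces defined by the usual smooth Littlewood–Paley blocks. Let $u^\circ$ be the solution started from $0$, and let $\mu(t)\in\mathbb R$ be the expectation of its spatial average. If $V$ is even, then $\mu\equiv0$ by symmetry.

**Theorem 2 (triviality).** Let $0<\delta<T$, $1\le p<\infty$, $0<\theta<1$ and $\alpha<1-\frac d2-\theta$. For every admissible $m$,
$$\Big[\sup_{\delta\le t\le T}\|u(t)-\mu(t)\|_{\mathcal C^\alpha}\Big]_p\le C\sigma m^{-\theta/2}+Ce^{-cm}\|u_0\|_1,\tag{2}$$
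with $C,c>0$ independent of $N,\sigma,m,u_0$. In particular, if $\sigma$ is bounded and $G(1)\to\infty$, the left side tends to $0$ for every $\alpha<1-\frac d2$.

If $V''(a)\ge c|a|^\gamma$ for some $c,\gamma>0$ and all large $|a|$, then $\|u_0\|_1$ can be replaced by $1$ in (2).

For even $V$ and $d=2$ this is the conjecture of [HRW]. For other $V$ some centring is necessary, since replacing $V$ by $V(\cdot-1)$ shifts solutions by $1$. The last assertion applies to any adapted solution that is continuous for $t>0$, so it also covers the distributional initial data of [HRW].

The next result treats the complementary regime. Below, $Z$ is a standard Gaussian variable.

**Theorem 3 (weak noise).** Suppose $G(1)\to\nu\in[0,\infty)$ and $|V''(a)|\le Ce^{C|a|}$. Put $\bar V(a)=\mathbb EV(a+\sqrt\nu Z)$, and let $\partial_tw=\Delta w-\bar V'(w)$ with $w(0)=u_0$. Then $u\to w$ in probability in $C([0,T];\mathcal C^\alpha)$ for every $\alpha<0$.

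For the cubic equation in $d=2$ with $\sigma^2\log N\to\lambda^2$, the extra damping is $3\nu=3\lambda^2/(4\pi)$. The 2012 preprint of [HRW] prints $3\lambda^2/(8\pi)$, but its Lemma 3.2 gives the value stated here.

Now let $V$ be a polynomial. After a translation of $u$ we may assume
$$V'(a)=b\,a^{2n-1}+(\text{terms of degree}\le2n-3),\qquad b>0,\ n\ge2.\tag{3}$$
Define $M>0$ and $\rho$ by
$$M=b\,(2n-1)!!\;G(M)^{n-1},\qquad \rho=\sigma^2/M.$$
There is a unique solution $M$, because $G$ decreases from $\infty$ to $0$.

**Theorem 4 (fluctuations).** Assume (3) and $G(1)\to\infty$; $\sigma$ need not be bounded. Then $M\to\infty$, and a fixed positive multiple of $M$ is admissible for small $\varepsilon$. Fix $t>0$ and a smooth $\phi\ne0$, and put $F=\langle u^\circ(t),\phi\rangle$.

- **(a)** For small $\varepsilon$, $\ \sup_{s\ge0}|\mu(s)|\le CM^{-1/(n-1)}$ and $\operatorname{Var}F\asymp\rho$.
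- **(b)** If $\sigma$ is bounded by a power of $N$, then $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ converges in law to $Z$.
- **(c)** If $M=o(N^2)$, then $\operatorname{Var}F\sim\frac12\rho\|\phi\|_2^2$.

For the Allen–Cahn equation with $\sigma=1$ we have $M=3G(M)$, and the theorem gives
$$\operatorname{Var}F\sim\frac{2\pi\|\phi\|_2^2}{3\log(1/\varepsilon)}\quad(d=2),\qquad \operatorname{Var}F\sim\frac{2\pi^2}{3}\varepsilon\|\phi\|_2^2\quad(d=3),\qquad \operatorname{Var}F\asymp\varepsilon^{d/2}\quad(d\ge4).$$
In $d=2,3$ the rescaled solution $u^\circ(t)$ therefore converges in law to spatial white noise.

**Corollary 5 (the exact range of triviality).** Assume (3) and fix $t>0$. Then $\langle u(t),\phi\rangle\to0$ in probability for all continuous $u_0$ and all smooth $\phi$ if and only if
$$G(1)\to\infty\quad\text{and}\quad\sigma^2\varepsilon^{d(n-1)}\to0.$$

### Method

The linearisation of (1) describes a Brownian particle killed at rate $V''(u)+K$. If the particle has a fair chance of surviving, then $u(t,x)$ responds strongly and monotonically to a suitable shift of the noise. It is then unlikely to lie in a bounded interval. But where $|u|$ is large, the killing rate is large. This forces fast killing, and no expansion around a Gaussian field is needed.

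Combining the maximum principle for the Malliavin derivative with Gaussian Poincaré inequalities follows [CD, PY], and a first-chaos lower bound on the variance appears in [PY]. Shifting the noise to obtain anti-concentration is in the spirit of Mermin–Wagner arguments and of [Ch]. The self-consistent mass comes from [HRW]. Gaussian-averaged potentials are familiar from weak universality [FG].

## 2. Preliminaries

Let $P_t=e^{t\Delta}$, with kernel $p_t$, and let $(\mathcal F_t)$ be the filtration of $W$. Put
$$X=[0,T]\times\mathbb T^d,\qquad H=L^2([0,T];\Pi L^2),\qquad \mathcal E=\{\omega\in C([0,T];\Pi L^2):\omega(0)=0\}.$$

Equation (1) is solved pathwise by subtracting $\sigma W$. Since $V''\ge-K$, the maximum principle excludes blow-up. By the implicit function theorem applied to the mild equation, the solution map $C(\mathbb T^d)\times\mathcal E\to C(X)$ is $C^1$.

Put $U=V''(u)+K\ge0$. Let $S(t,s)$ be the propagator of $\partial_t=\Delta-U$, and let $J(t,s)=e^{K(t-s)}S(t,s)$. For $h\in H$, the derivative of $u(t)$ with respect to $(u_0,W)$ in the direction $(f,\int_0^\cdot h)$ is
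$$J(t,0)f+\sigma\int_0^tJ(t,s)h(s)\,ds.\tag{4}$$
The Feynman–Kac formula gives
$$0\le S(t,s)(x,y)\le p_{t-s}(x-y).\tag{5}$$
In particular $S(t,s)1\le1$, and $S(t,s)1$ is nondecreasing in $s$. For $\phi\in C^2$, the weak form of the linear equation is
$$S(t,s)^*\phi=\phi+\int_s^tS(r,s)^*\big(\Delta\phi-U(r)\phi\big)\,dr.\tag{6}$$

We use the Maurey–Pisier inequality [Pi]. If $\Phi$ is a $C^1$ map from $\mathcal E$ to a separable Banach space and $W'$ is an independent copy of $W$, then
$$\big[\|\Phi(W)-\mathbb E\Phi(W)\|\big]_p\le\frac\pi2\big[\|\Phi'(W)W'\|\big]_p.\tag{7}$$
To see this, integrate the derivative of $\Phi$ along $W_\vartheta=W\cos\vartheta+W'\sin\vartheta$ for $0\le\vartheta\le\pi/2$. The pair $(W_\vartheta,\partial_\vartheta W_\vartheta)$ has the law of $(W,W')$, so the right side of (7) bounds $[\|\Phi(W)-\Phi(W')\|]_p$. If it is finite, $\Phi(W)$ is integrable by Fubini's theorem, and Jensen's inequality gives (7). No growth assumption on $\Phi$ is needed.

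## 3. Generation of mass

Let $m\ge1$ and $\tau=1/m$. For $t\ge\tau$ define the survival probability
$$Q(t,x)=\big(S(t,t-\tau)1\big)(x)\in[0,1].$$

**Lemma 6.** For each $\eta\in(0,1)$ there is $C_\eta$, depending only on $\eta$ and $d$, such that for all $u_0$, $t\ge\tau$, $x$ and $R>0$,
$$\mathbb P\big(|u(t,x)|\le R,\ Q(t,x)\ge\eta\big)\le C_\eta R/\sqrt{G(m)}.$$

*Proof.* We first construct a nonnegative element of $H$. For integers $j\ge1$ let
$$\Psi_j(y)=\prod_{i=1}^d\Big(\frac{\sin(jy_i/2)}{j\sin(y_i/2)}\Big)^2 .$$
This multiple of the Fejér kernel has frequencies $|k_i|\le j-1$. It satisfies $0\le\Psi_j\le1$ and $\int\Psi_j=(2\pi/j)^d$. Moreover $\Psi_j(y)\ge(2/\pi)^{2d}$ if $\max_i|y_i|\le\pi/j$.

Put $L=\sqrt{4d/\eta}$. For $0<r<\tau$ define
$$j(r)=\Big\lceil\min\Big(\frac N{\sqrt d},\frac1{L\sqrt r}\Big)\Big\rceil,\qquad g(t-r,y)=j(r)^d\,\Psi_{j(r)}(y-x),$$
and let $g=0$ at all other times. Then $g\ge0$, $g\in H$, and $\|g\|_H^2\le(2\pi)^dI$, where
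$$I:=\int_0^\tau j(r)^d\,dr\ge c_\eta\int_0^\tau\min(N,r^{-1/2})^d\,dr\ge c'_\eta\int_0^\tau\sum_{|k|\le N}e^{-r|k|^2}dr\ge c''_\eta\frac{G(m)}{\sigma^2}.$$
The last step uses $\int_0^\tau e^{-r|k|^2}dr\ge e^{-1}(m+|k|^2)^{-1}$.

Suppose $Q(t,x)\ge\eta$. For $r<\tau$, the kernel $S(t,t-r)(x,\cdot)$ then has mass at least $\eta$. By (5) and Chebyshev's inequality, its mass outside the ball $|y-x|\le L\sqrt r$ is at most $2d/L^2=\eta/2$. On that ball $\Psi_{j(r)}(y-x)\ge(2/\pi)^{2d}$, because either $j(r)=1$ or $j(r)\le2/(L\sqrt r)$. Hence $h=g/\|g\|_H$ satisfies, for every noise path,
$$\sigma\int_0^t\big(J(t,s)h(s)\big)(x)\,ds\ \ge\ c\,\eta\,\sigma\sqrt I\;\mathbf 1_{\{Q(t,x)\ge\eta\}}\ \ge\ c_\eta\sqrt{G(m)}\;\mathbf 1_{\{Q(t,x)\ge\eta\}}.\tag{8}$$

Write $W=W^\perp+\zeta\int_0^\cdot h$, where $\zeta=\int\langle h,dW\rangle$ is standard Gaussian and independent of $W^\perp$. Fix $W^\perp$ and regard $u(t,x)$ as a function $\varphi(\zeta)$. By (4), $\varphi$ is $C^1$ and $\varphi'$ is the left side of (8). In particular $\varphi$ is nondecreasing, so
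$$c_\eta\sqrt{G(m)}\;\mathrm{Leb}\{\zeta:|\varphi(\zeta)|\le R,\ Q(t,x)\ge\eta\}\le\int_{\mathbb R}\varphi'\,\mathbf 1_{\{|\varphi|\le R\}}\,d\zeta\le2R.$$
The density of $\zeta$ is at most $1$. Integrating over $W^\perp$ proves the lemma. ∎

**Proposition 7.** There is $c_0(d)>0$ such that, for admissible $m$, $s\le t$ and any $\mathcal F_s$-measurable $f\in L^1(\mathbb T^d)$,
$$\mathbb E\big(\|S(t,s)f\|_1\,\big|\,\mathcal F_s\big)\le2e^{-m(t-s)/11}\|f\|_1.$$

*Proof.* By positivity we may assume $f\ge0$. It suffices to prove
$$\mathbb E\|S(3\tau,0)f\|_1\le\tfrac34\tag{9}$$
for every deterministic $u_0$ and every deterministic probability density $f$. Indeed, the Markov property then gives the factor $(3/4)^{\lfloor m(t-s)/3\rfloor}$, and $\frac13\log\frac43>\frac1{11}$.

Put $\psi(t)=S(t,0)f$ and let $t\in[2\tau,3\tau]$. By (5) and the Cauchy–Schwarz inequality,
$$\begin{aligned}\psi(t,x)&\le\int f(y)\int S(t,t-\tau)(x,z)\,p_{t-\tau}(z-y)\,dz\,dy\\&\le Q(t,x)^{1/2}\int f(y)\Big(\int p_\tau(x-z)\,p_{t-\tau}(z-y)^2\,dz\Big)^{1/2}dy\ \le\ Q(t,x)^{1/2}\,k_t(x),\end{aligned}$$
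where $k_t=\|p_\tau\|_\infty^{1/2}\,(f*p_t^{1/2})$ is deterministic. We have $\|p_\tau\|_\infty\le C\tau^{-d/4}\cdot\tau^{-d/4}$. Also $\int p_t^{1/2}\le Ct^{d/4}$, by periodisation and subadditivity of the square root. Thus $\int k_t\le C_d$.

With $R=c_0\sqrt{G(m)}$, Lemma 6 gives
$$\mathbb E\int\psi(t)\mathbf 1_{\{|u(t)|\le R\}}\le C_d\sup_x\mathbb E\big(Q(t,x)^{1/2}\mathbf 1_{\{|u(t,x)|\le R\}}\big)\le C_d(\sqrt\eta+C_\eta c_0).$$
Choose $\eta$ and then $c_0$, depending only on $d$, so that the right side is at most $\frac12$.

Let $a(t)=\mathbb E\|\psi(t)\|_1$, which is nonincreasing and at most $1$. By admissibility, $U\ge m$ where $|u|>R$. Therefore (6) with $\phi=1$ yields
$$a(3\tau)=a(2\tau)-\int_{2\tau}^{3\tau}\mathbb E\langle U(t),\psi(t)\rangle\,dt\le1-m\tau\big(a(3\tau)-\tfrac12\big).$$
Since $m\tau=1$, this is (9). ∎

*Proof of Theorem 1.* By (4),
$$u(t)-\tilde u(t)=\int_0^1J^\vartheta(t,0)(u_0-\tilde u_0)\,d\vartheta,$$
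where $J^\vartheta$ belongs to the solution started from $\vartheta u_0+(1-\vartheta)\tilde u_0$. Apply Proposition 7 for each $\vartheta$. ∎

We also need an operator-norm version. Put
$$\Theta(t,s)=\|S(t,s)\|_{1\to1}=\|S(t,s)^*1\|_\infty\le1 .$$
This quantity is submultiplicative, and $\|S(t,s)\|_{2\to2}^2\le\Theta(t,s)$ by interpolation. For $t\ge s+\tau$, (5) gives
$$\Theta(t,s)\le\|p_\tau\|_\infty\|S(t,s+\tau)^*1\|_1=\|p_\tau\|_\infty\|S(t,s+\tau)1\|_1.$$
So for admissible $m$ we have $\mathbb E\Theta(t,s)\le Cm^{d/2}e^{-m(t-s)/11}$; for $t<s+\tau$ this bound is trivial. Since $[\Theta]_p\le(\mathbb E\Theta)^{1/q}$ for $q\ge p$, taking $q$ large gives, for all $p<\infty$ and $\kappa>0$,
$$[\Theta(t,s)]_p\le Cm^\kappa e^{-cm(t-s)},\tag{10}$$
with constants depending only on $d,p,\kappa$.

## 4. Proof of Theorem 2

We may take $p$ large. Let $\kappa\in(0,1)$ be small.

**Step 1: suprema in time.** We have no upper bound on $V''(u)$, so we use bounded variation in place of Hölder continuity. For a smooth $\phi$ put
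$$\Gamma=\|\phi\|_{C^2},\qquad f_t(s,y)=\mathbf 1_{\{s\le t\}}\big(J(t,s)^*\phi\big)(y),\qquad \Lambda=\sup_{t\le T}\|f_t\|_{L^2(X)},$$
where $J$ belongs to $u^\circ$. By (5), $|f_t|\le C\Gamma$.

Taking $\phi=1$ in (6) shows that $\int_s^TS(r,s)^*U(r)\,dr\le1$ pointwise. Using (6) again, $t\mapsto f_t(s,y)$ has total variation at most $C\Gamma$ for every $(s,y)$. Hence, for any $t_1<t_2<\cdots$ in $[0,T]$,
$$\sum_i\|f_{t_{i+1}}-f_{t_i}\|_{L^2(X)}^2\le C\Gamma^2.$$
An $a$-separated subset of $\{f_t\}\subset L^2(X)$ therefore has at most $1+C\Gamma^2/a^2$ elements.

Apply (7) to $\Phi(W)=\langle u^\circ(\cdot),\phi\rangle\in C([0,T])$. Given $W$, the process $\Phi'(W)W'$ is continuous, centred and Gaussian, and it vanishes at time $0$. By (4), its increments have standard deviation
$$\sigma\|\Pi(f_t-f_{t'})\|_{L^2(X)}\le\sigma\|f_t-f_{t'}\|_{L^2(X)}.$$
By Dudley's entropy bound and Gaussian concentration [LT], the conditional $L^p$ norm of its supremum is at most
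$$C\sigma\Big(\Lambda+\int_0^{2\Lambda}\sqrt{\log(1+C\Gamma^2/a^2)}\,da\Big)\le C\sigma\Lambda^{1-\kappa}\Gamma^\kappa.$$
In particular $\mu(t)$ is well defined. If $\phi$ is a trigonometric polynomial, translation invariance gives $\mathbb E\langle u^\circ(t),\phi\rangle=\langle\mu(t),\phi\rangle$, and so
$$\Big[\sup_{t\le T}|\langle u^\circ(t)-\mu(t),\phi\rangle|\Big]_p\le C\sigma[\Lambda]_p^{1-\kappa}\Gamma^\kappa.\tag{11}$$

**Step 2: the Besov norm.** Let $\phi$ be a translate of the kernel of the $j$th Littlewood–Paley block $\Delta_j$, $j\ge0$. Then
$$\|\phi\|_1\le C,\qquad \|\phi\|_2^2\le C2^{jd},\qquad \Gamma\le C2^{j(d+2)}.$$
We bound $\Lambda$ in two ways. First, by (5),
$$\Lambda^2\le C\int_0^T\big\|P_r|\phi|\big\|_2^2\,dr\le C\int_0^T\min(2^{jd},r^{-d/2})\,dr\le C(1+j)2^{j(d-2)}.$$
Second, put $\ell=m^{\kappa-1}$. Every interval of length at least $2\ell$ contains some $[i\ell,(i+1)\ell]$. Thus
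$$\Lambda^2\le C2^{jd}\sup_{t\le T}\int_0^t\Theta(t,s)\,ds\le C2^{jd}\Big(2\ell+T\sum_{0\le i\le T/\ell}\Theta\big((i+1)\ell,i\ell\big)\Big).$$
By (10), the sum has $L^p(\Omega)$ norm at most $Cme^{-cm^\kappa}$. Hence $[\Lambda]_p\le C2^{jd/2}m^{-(1-\kappa)/2}$.

Choose $\theta<\theta'<\theta''<1$ with $\alpha<1-\frac d2-\theta''$. Interpolate the two bounds with weights $1-\theta'$ and $\theta'$, insert the result in (11), and take $\kappa$ small. Uniformly in $x$, we get
$$\Big[\sup_{t\le T}|\Delta_j(u^\circ(t)-\mu(t))(x)|\Big]_p\le C\sigma m^{-\theta/2}\,2^{j(d/2-1+\theta'')}.$$
Take $p$ so large that $\alpha+\frac dp<1-\frac d2-\theta''$. Raise to the power $p$, integrate in $x$, and sum in $j$ with weights $2^{j(\alpha p+d)}$. The embedding $B^{\alpha+d/p}_{p,p}\subset\mathcal C^\alpha$ gives
$$\Big[\sup_{t\le T}\|u^\circ(t)-\mu(t)\|_{\mathcal C^\alpha}\Big]_p\le C\sigma m^{-\theta/2}.$$

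**Step 3: initial data.** The difference $v=u-u^\circ$ solves a linear heat equation with potential at least $-K$. So $|v(t)|\le e^{K(t-s)}P_{t-s}|v(s)|$, and
$$\sup_{\delta\le t\le T}\|v(t)\|_\infty\le C\|v(\delta/2)\|_1.$$
The right side is at most $C\|u_0\|_1$ almost surely. By Theorem 1, its mean is at most $Ce^{-m\delta/22}\|u_0\|_1$. Its $L^p(\Omega)$ norm is therefore at most $Ce^{-cm}\|u_0\|_1$, which proves (2). For the convergence statement, take $\theta$ small, let $\varepsilon\to0$ with $m$ fixed, and then let $m\to\infty$.

Under the additional growth assumption, integrating $V''$ gives
$$\big(V'(a+v)-V'(a)\big)v\ge c|v|^{2+\gamma}-Cv^2\qquad(a,v\in\mathbb R).\tag{12}$$
Comparison with $\dot y=-cy^{1+\gamma}+Cy$ shows that $\|v(\delta/4)\|_\infty\le C$, whatever the initial datum and the noise. Now repeat the preceding argument from time $\delta/4$, conditionally on $\mathcal F_{\delta/4}$. ∎

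## 5. Proof of Theorem 3

Here $\sigma\to0$, because the series defining $G(1)/\sigma^2$ diverges. Let $z(t)=\sigma\int_0^tP_{t-s}\,dW(s)$. Its Fourier expansion shows, for $0<s,t\le T$, that

- $\mathbb Ez(t,x)^2\le C$ and $\mathbb Ez(t,x)^2\to\nu$;
- $|\mathbb Ez(t,x)z(s,y)|\le C\sigma^2\sum_ke^{-|t-s||k|^2}\to0$ if $s\ne t$;
- $\mathbb E|\Delta_j(z(t)-z(s))(x)|^2\le C\sigma^22^{j(d-2)}\mathbf 1_{\{2^j\le CN\}}(4^j|t-s|)^\kappa$ for $0<\kappa\le1$.

The factor $\sigma^22^{j(d-2)}\mathbf 1_{\{2^j\le CN\}}$ is uniformly bounded and tends to $0$ for each $j$. By Kolmogorov's criterion and Besov embedding, $z\to0$ in probability in $C([0,T];\mathcal C^\alpha)$ for every $\alpha<0$.

Since $\bar V''\ge-K$, the function $w$ exists and is bounded on $X$. Put
$$\mathcal R=V'(w+z)-\bar V'(w),\qquad Y(t)=\int_0^tP_{t-s}\mathcal R(s)\,ds.$$
All moments of $\mathcal R(t,x)$ are uniformly bounded. By the first two facts above, $\mathbb E\mathcal R(t,x)\mathcal R(s,y)\to0$ for distinct positive $s,t$. Dominated convergence gives $\mathbb EY(t,x)^2\to0$. For $p>1+d/2$, the Duhamel operator is compact from $L^p(X)$ to $C(X)$. So $Y$ is tight in $C(X)$, and hence $\|Y\|_{C(X)}\to0$ in probability.

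The function $\tilde u=w+z-Y$ solves (1) with the additional forcing
$$f=V'(w+z-Y)-V'(w+z).$$
If $\|Y\|_{C(X)}\le1$, then $|f|\le Ce^{C|z|}\|Y\|_{C(X)}$. Thus $\|f\|_{L^p(X)}\to0$ in probability. By the maximum principle,
$$|u-\tilde u|(t)\le e^{KT}\int_0^tP_{t-s}|f(s)|\,ds\le C\|f\|_{L^p(X)}.$$
Therefore $u-z\to w$ uniformly on $X$, in probability. ∎

## 6. Polynomial potentials

In this section we assume (3) and $G(1)\to\infty$, write $u=u^\circ$, and take $\varepsilon$ small. Since $G(m)\to\infty$ for each fixed $m$, we have $M\to\infty$. Put $A=\sqrt{G(M)}$, so that $M\asymp A^{2n-2}$.

For $m=c_1M$ with $c_1\le1$ we have $G(m)\ge A^2$. Also $V''(a)\ge cA^{2n-2}$ for $|a|\ge c_0A$. Hence $c_1M$ is admissible if the constant $c_1$ is small enough.

Factors $e^{K(t-s)}$ can now be absorbed into $e^{-cM(t-s)}$. We have $\|S(t,s)^*\phi\|_2^2\le\|\phi\|_\infty^2\|S(t,s)1\|_1$, and the right side is bounded. So Proposition 7 gives, for every $p<\infty$,
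$$\big[\|J(t,s)^*\phi\|_2^2\big]_p\le Ce^{-cM(t-s)}.\tag{13}$$

The solution map is smooth. By the maximum principle, it and its first two derivatives grow at most polynomially in $\|W\|_{\mathcal E}$. Thus $F$ lies in the Malliavin–Sobolev space $\mathbb D^{2,4}$, with $D_sF=\sigma\Pi J(t,s)^*\phi$ for $s\le t$. By (7) and (13),
$$[F-\mathbb EF]_4\le C\big[\|DF\|_H\big]_4\le C\sqrt\rho.\tag{14}$$
Projection onto the first Wiener chaos and the Gaussian Poincaré inequality give, respectively, the two bounds
$$\sigma^2\int_0^t\|\Pi\,\mathbb EJ(t,s)^*\phi\|_2^2\,ds\le\operatorname{Var}F\le\sigma^2\int_0^t\mathbb E\|J(t,s)^*\phi\|_2^2\,ds.\tag{15}$$

**Lemma 8.** Let $p\ge2$ be even and $\beta\ge1$. Suppose $\tilde u$ solves (1) with $\tilde u(0)=0$ and an additional continuous forcing $f$ such that $\sup_{s,x}[f(s,x)]_p\le\beta^{2n-1}$. Then $\sup_s\mathbb E\|u(s)-\tilde u(s)\|_p^p\le C\beta^p$.

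*Proof.* Put $v=u-\tilde u$ and $q=p+2n-2$. By (12) with $\gamma=2n-2$ and Young's inequality,
$$\frac d{ds}\|v\|_p^p\le\int\big(-c|v|^q+C+C|f|^{q/(2n-1)}\big).$$
Use $|v|^q\ge\beta^{2n-2}|v|^p-\beta^q$, apply Gronwall's lemma, and take expectations. Since $q/(2n-1)\le p$, the result is at most $C\beta^q/\beta^{2n-2}=C\beta^p$. ∎

From now on let
$$dz=(\Delta-M)z\,ds+\sigma\,dW,\quad z(0)=0,\qquad \mathcal R=V'(z)-Mz.$$
Then $\mathbb Ez(s,x)^2\le A^2$, and $z$ solves (1) with additional forcing $\mathcal R$. Lemma 8 with $\beta=CA$ and translation invariance give
$$\sup_{s,x}\,[u(s,x)]_p\le C_pA.\tag{16}$$

### Proof of Theorem 4(a)

Split $V$ into its even and odd parts, and put $V_\vartheta=V_{\rm ev}+\vartheta V_{\rm odd}$ for $\vartheta\in[0,1]$. These potentials have the same $M$, and the estimates above hold uniformly in $\vartheta$. The corresponding solutions satisfy
$$\partial_\vartheta u^\vartheta(s)=-\int_0^sJ^\vartheta(s,r)\,V_{\rm odd}'(u^\vartheta(r))\,dr.$$
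By (3), $V'_{\rm odd}$ has degree at most $2n-4$. The mean vanishes at $\vartheta=0$. Proposition 7 and (16) therefore give
$$|\mu(s)|\le CA^{2n-4}/M\le CM^{-1/(n-1)}.$$

The upper bound on the variance follows from (14). For the lower bound, Duhamel's formula gives
$$\|S(t,s)^*\phi-P_{t-s}\phi\|_1\le\|\phi\|_\infty\int_s^t\|U(r)\|_1\,dr.$$
Both functions on the left are bounded by $\|\phi\|_\infty$, so (16) yields
$$\mathbb E\|S(t,s)^*\phi-P_{t-s}\phi\|_2^2\le CM(t-s).$$
Hence $\|\Pi\,\mathbb EJ(t,s)^*\phi\|_2\ge\frac12\|\phi\|_2$ for $t-s\le c/M$ and small $\varepsilon$. Now (15) gives $\operatorname{Var}F\ge c\rho$. ∎

### Proof of Theorem 4(b)

The second-order Poincaré inequality [NPR, Theorem 1.1] states that, for $F\in\mathbb D^{2,4}$, the Wasserstein distance satisfies
$$d_W\Big(\frac{F-\mathbb EF}{\sqrt{\operatorname{Var}F}},Z\Big)\le\frac{C}{\operatorname{Var}F}\big[\|D^2F\|_{\rm op}\big]_4\big[\|DF\|_H\big]_4.\tag{17}$$

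For $\|h\|_H=1$ put $\psi_h(s)=\sigma\int_0^sJ(s,r)h(r)\,dr$. Differentiating (1) twice gives
$$D^2F(h,h)=-\int_0^t\big\langle J(t,s)^*\phi,\ V'''(u(s))\,\psi_h(s)^2\big\rangle\,ds.$$
Fix a small $\kappa>0$. Put $q=d/(2\kappa)$ and define $\ell>2$ by $\frac1q+\frac2\ell=1$. Then $\|P_r\|_{2\to\ell}^2\le C(1+r^{-\kappa})$. Splitting $S(s,r)$ at the midpoint and using Cauchy–Schwarz, we get
$$\|\psi_h(s)\|_\ell^2\le\Xi(s):=C\sigma^2\int_0^se^{2K(s-r)}\big(1+(s-r)^{-\kappa}\big)\,\Theta\big(\tfrac{s+r}2,r\big)\,dr.$$
Since $D^2F$ is symmetric, Hölder's inequality gives
$$\|D^2F\|_{\rm op}\le\|\phi\|_\infty\int_0^te^{K(t-s)}\,\Theta(t,s)\,\|V'''(u(s))\|_q\,\Xi(s)\,ds.$$
By (10), $[\Xi(s)]_{12}\le C\rho M^{2\kappa}$. By (16), $[\|V'''(u(s))\|_q]_{12}\le CM/A$. Using (10) once more, we obtain
$$\big[\|D^2F\|_{\rm op}\big]_4\le CM^{3\kappa}\rho/A.$$

By (14) and part (a), the right side of (17) is at most $CM^{3\kappa}\sqrt\rho/A$. Moreover,
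$$\frac{A^2}\rho=\frac1{2(2\pi)^d}\sum_{|k|\le N}\frac M{M+|k|^2}\ge c\min(\sqrt M,N)^d.$$
Under the hypothesis of (b), $M\le CG(1)^{n-1}$ is bounded by a power of $N$. So the last expression is at least a fixed positive power of $M$, up to a constant. Taking $\kappa$ small proves (b). ∎

### Proof of Theorem 4(c)

Since $N^2/M\to\infty$, we have
$$A^2\ge c\sigma^2\sum_{\sqrt M\le|k|\le N}|k|^{-2}\ge c\sigma^2M^{d/2-1}\log(N^2/M).$$
Thus, for each fixed $a>0$,
$$\frac{\sigma^2}{M}\sum_ke^{-a|k|^2/M}\le C_a\sigma^2M^{d/2-1}=o(A^2).$$
The Fourier expansion of $z$ then gives, uniformly in $x,y,s,r$,
$$\mathbb Ez(s,x)^2=(1+o(1))A^2\ \ \text{if }s\ge\tfrac aM,\qquad \mathbb Ez(s,x)z(r,y)=o(A^2)\ \ \text{if }|s-r|\ge\tfrac aM.\tag{18}$$

The field $\mathcal R/(MA)$ is a polynomial in $z/A$ with bounded coefficients, and its even coefficients tend to $0$. So $\mathbb E\mathcal R(s,x)\mathcal R(r,y)$ is always $O(M^2A^2)$, and by (18) it is $o(M^2A^2)$ when $|s-r|\ge a/M$. Since $a$ is arbitrary,
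$$Y(s)=\int_0^se^{-M(s-r)}P_{s-r}\mathcal R(r)\,dr$$
is $o(A)$ in $L^2(\Omega)$, uniformly in space and time. It is $O(A)$ in every $L^p(\Omega)$, hence $o(A)$ in every $L^p(\Omega)$.

The function $z-Y$ solves (1) with additional forcing $V'(z-Y)-V'(z)+MY$. This forcing is $o(A^{2n-1})$ in every $L^p(\Omega)$. Lemma 8 and translation invariance give
$$\sup_{s,x}\,[u(s,x)-z(s,x)]_p=o(A).\tag{19}$$

Now fix $a>0$ and let $s=t-a/M$. The Feynman–Kac formula reads
$$\big(J(t,s)^*\phi\big)(y)=\mathbf E\Big(\phi(B_t)\exp\Big(-\int_s^tV''(u(r,B_r))\,dr\Big)\Big),$$
where $\mathbf E$ averages over an independent Brownian motion with generator $\Delta$ and $B_s=y$.

By (19), replacing $u$ by $z$ changes the integral by $o(1)$ in $L^2(\Omega)$. By (18) and the definition of $M$, the resulting integral has mean $a+o(1)$ and variance $o(1)$. These statements are uniform in the path $B$, and the exponential is bounded. Hence
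$$J(t,t-a/M)^*\phi\to e^{-a}\phi\quad\text{in }L^2(\Omega\times\mathbb T^d).$$
Substitute $s=t-a/M$ in (15). By (13) and dominated convergence, both bounds there are asymptotic to $\rho\|\phi\|_2^2\int_0^\infty e^{-2a}da=\frac12\rho\|\phi\|_2^2$. ∎

## 7. Proof of Corollary 5

Suppose $G(1)$ has a finite limit along a subsequence. Apply Theorem 3 to constant initial data. The limit equation is then an ODE, whose time-$t$ flow is injective. So the limit cannot vanish for every $u_0$.

Now suppose $G(1)\to\infty$. By Theorem 1 it suffices to consider $u_0=0$. By Theorem 4(a), $\mathbb EF\to0$ and $\operatorname{Var}F\asymp\rho$. By (14) and the Paley–Zygmund inequality,
$$\mathbb P\big(|F-\mathbb EF|\ge c\sqrt\rho\big)\ge c.$$
Hence $F\to0$ in probability if and only if $\rho\to0$.

It remains to compare $\rho$ with $\sigma^2N^{-d(n-1)}$. We always have $G(M)\le C\rho N^d$. Since $\sigma^2=\rho M\asymp\rho\,G(M)^{n-1}$, this gives
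$$\sigma^2N^{-d(n-1)}\le C\rho^n.\tag{20}$$
So $\rho\to0$ implies $\sigma^2N^{-d(n-1)}\to0$.

Conversely, restricting the sum in $G(M)$ to a two-dimensional sublattice gives
$$c\,\sigma^2\log(1+N^2/M)\le G(M)\le CM,$$
that is, $\rho\log(1+N^2/M)\le C$. If $\rho$ stays bounded below along a subsequence, then $M\ge cN^2$ along it. In that case $G(M)\asymp\rho N^d$, so the two sides of (20) are comparable. Hence $\sigma^2N^{-d(n-1)}$ does not tend to zero. ∎
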